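\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Order Parameter Equations for Front Transitions:\\
Global Dynamics at Any Distance from the Bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fronts in bistable media are known to obey simple equations of motion when they are slow and the medium is close to a parity breaking bifurcation. We remove both restrictions for an activator-inhibitor model with a diffusing inhibitor. In the thin front limit the velocity obeys an exact equation with a positive memory kernel. The solutions that exist for all times are precisely those of one scalar differential equation, which takes the familiar cubic form near the bifurcation. For small but finite front width we prove that every front in a uniform medium converges to a steadily propagating one, even if it starts far from all such fronts. The same equations give a sharp threshold for reversal by an arbitrary advective field, the period of oscillations in a weak field gradient, and the radius at which a large spot rebounds.
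\end{abstract}

\maketitle

\section{Introduction}

A front between the two states of a bistable medium need not move steadily. External fields, curvature and neighboring fronts can turn it around, and repeated turns appear as breathing domains~\cite{KoKu,NiMi,EHM,Haim}. Such reversals are transitions between counterpropagating fronts, which coexist beyond a nonequilibrium Ising-Bloch (NIB) bifurcation~\cite{IMN,CLHL,HaMe94a}.

Hagberg, Meron, Rubinstein and Zaltzman~\cite{HMRZ} described these transitions by equations for the front position and an order parameter. They linearized the activator nullcline and expanded formally in the front speed. The approach was extended to nonuniformly curved and interacting fronts~\cite{HaMe97,GCW,NNT}, and was made rigorous in one dimension by center manifold theory~\cite{EIK,CHIR,CHR}. These reductions are local, both in the parameters and in the initial data.

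Less is known away from the bifurcation. Steady fronts and their linear stability have been determined~\cite{IMN,NMIF}. The thin front limit has been studied as a free boundary problem~\cite{HNM} and justified over finite times~\cite{Chen}. Most recently, a delay equation for the front position was derived for a weakly coupled model with linear inhibitor kinetics~\cite{CVV}. To our knowledge, none of this work determines what an arbitrary front eventually does. The system has no comparison principle, and with two or three inhibitors a single front can oscillate or move chaotically even in a uniform medium~\cite{CHIR,CHR}.

The aim here is a description that needs no small speed, no small asymmetry and no closeness to a steady front. Section~\ref{form} establishes the thin front limit uniformly in time. Section~\ref{sol} derives the exact order parameter equation and classifies its solutions. Section~\ref{conv} proves convergence to steady propagation in the reaction-diffusion system itself, an analog of the Fife-McLeod theorem for scalar equations~\cite{FM}. Section~\ref{rev} treats reversals caused by advection and curvature.

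\section{Reaction-diffusion model}

We use the model of Ref.~\cite{HMRZ},
\begin{equation}
u_t=\epsilon^{-1}[f(u)-v]+\delta^{-1}u_{xx},\qquad
v_t=u-a_1v-a_0+Jv_x+v_{xx},
\label{pde}
\end{equation}
with $f(u)=u-u^3$ and a smooth bounded advective field $J(x,t)$. The parameter $\eta=\sqrt{\epsilon\delta}$ is arbitrary and of order unity, and the front width $\ell=\epsilon/\eta$ is small.

For $|v|<v_*=2/(3\sqrt3)$ the equation $f(u)=v$ has three roots $u_-(v)<u_0(v)<u_+(v)$, separated by $\pm1/\sqrt3$. We assume
\begin{equation}
a_1>3+|a_0|/v_* .
\label{a1}
\end{equation}
Since $u_+(-v_*)=3v_*$, we can fix $b<v_*$ with $a_1b\ge u_+(-b)+|a_0|$. The rectangle $|u|\le u_+(-b)$, $|v|\le b$ is then invariant~\cite{CCS}. By a \emph{front} we mean a solution whose initial data are continuous, lie in this rectangle, and satisfy $|v_x|\le L$ and
\begin{equation}
u\ge1/\sqrt3\quad(x\le-L\ell),\qquad u\le-1/\sqrt3\quad(x\ge L\ell).
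\label{data}
\end{equation}
Here $L$ is any fixed number. The initial inhibitor need not be monotone or have limits at infinity. Below, $M$ denotes various constants independent of $\epsilon$. All estimates are uniform over fronts and over compact sets of parameters.

For constant $v$ the scalar equation
\begin{equation}
u_\tau=u_{zz}+f(u)-v
\label{nag}
\end{equation}
has a decreasing wave $\Phi(z-\eta C(v)\tau;v)$ that connects $u_+(v)$ to $u_-(v)$, with
\[
C(v)=-\frac{3}{\sqrt2\,\eta}\,u_0(v),\qquad C'(v)<0 .
\]
We fix a smooth bump $\psi\ge0$ supported in $[-1,1]$ and center the wave by $\int\Phi\psi\,dz=0$. Two classical facts will be used.

(F1) A solution of~(\ref{nag}) that starts in the rectangle and obeys~(\ref{data}), with $z=x/\ell$, converges uniformly to a translate of the wave, and the shift is bounded~\cite{FM}. An initial overshoot of $u_\pm$ decays and does not affect the proof. The convergence is uniform over the data and over $|v|\le b$. Indeed, the sub- and supersolutions of Ref.~\cite{FM} control the tails uniformly and give Lyapunov stability, and the solutions form a locally precompact family at $\tau=1$.

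(F2) On bounded uniformly continuous functions, $L_0=\partial_z^2+\eta C\partial_z+f'(\Phi)$ has the simple eigenvalue $0$, with eigenfunction $\Phi'$. The semigroup $e^{\tau L_0}$ decays exponentially on the complementary spectral subspace (Ref.~\cite{Henry}, Sec.~5.4).

\section{Formulation of the free boundary problem}
\label{form}

The inhibitor obeys a heat equation with bounded drift and source. Uniformly in $\epsilon$ and $t$, it is therefore Lipschitz in $x$ and H\"older with exponent $1/2$ in $t$, and $v_x$ is H\"older for $t\ge1$. In the stretched variables $z=(x-y)/\ell$, $\tau=(t-t_0)/\epsilon$, the activator obeys~(\ref{nag}) with a field $v$ that varies by only $O(\sqrt\epsilon\,(1+|z|))$ over bounded ranges of $\tau$.

Enlarge $L$ so that $\pm\Phi(\mp L;v)>1/\sqrt3$ for all $|v|\le b$. Suppose that~(\ref{data}) holds at time $t_0$ with $x-y$ in place of $x$. Given a small $\zeta>0$, choose $T$ so that the error in (F1) is below $\zeta$ for $\tau\ge T$. By Gronwall's inequality, for $\tau\le2T$ the value of $u$ at any point differs by $O(\sqrt\epsilon)$ from the solution of~(\ref{nag}) with the same initial data and with $v$ frozen at that point. On a bounded range of $z$ one frozen value serves for all points. Outside a large enough range, (F1) places the frozen solutions within $2\zeta$ of $u_\pm(v)$. Thus for $T\le\tau\le2T$ and small $\epsilon$, $u$ is uniformly within $3\zeta$ of $\Phi((x-y')/\ell;v(x,t))$ for some $y'$. In particular~(\ref{data}) holds again about $y'$, and the step can be repeated indefinitely.

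We may now define the front position $x_f(t)$ as the unique, and simple, zero of $\int u(x_f+\ell z,t)\psi(z)\,dz$. Let $c=\dot x_f$ and $r=x-x_f$. Write $U(r,t)$ and $V(r,t)$ for the fields in the moving frame, and $v_f=V(0,t)$. Differentiating the definition of $x_f$ gives
\begin{equation}
\eta c\int U\psi'\,dz=\int\left\{U\psi''+[f(U)-V]\psi\right\}dz ,
\label{speed}
\end{equation}
where $\int U\psi'\,dz$ is bounded away from zero. Hence, as $\epsilon\to0$,
\begin{equation}
U-\Phi(r/\ell;V)\to0,\qquad c-C(v_f)\to0,
\label{inner}
\end{equation}
uniformly in $r$ and in $t\ge\sqrt\epsilon$. The limit is the free boundary problem
\begin{equation}
V_t=V_{rr}+(c+J)V_r+g(r,V),\qquad c=C(V(0,t)),
\label{free}
\end{equation}
where $g=u_+(V)-a_1V-a_0$ for $r<0$ and $g=u_-(V)-a_1V-a_0$ for $r>0$. Note that $g_V\le-a_1$, and that $g$ drops by $\Delta=u_+(v_f)-u_-(v_f)>0$ across $r=0$.

Problem~(\ref{free}) is well posed for Lipschitz data in $[-b,b]$, by the usual contraction argument. We regard its solutions as fronts with $\epsilon=0$, and call them \emph{eternal} if they exist for all real $t$. The estimates above give the following compactness property.

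\emph{Take fronts with $\epsilon_n\to0$ and convergent parameters, and move the time origin to $t_n\to\infty$. Along a subsequence, $V$, $V_r$ and $c$ converge locally uniformly to an eternal solution of~(\ref{free}).}

If $J$ is not constant, the limit field is its weak-$*$ limit in the moving frame.

\section{Solution of the free boundary problem}
\label{sol}

\subsection{Exact equation for the velocity}

Consider first the profiles $V_s(r)$ that solve $V_s''+sV_s'+g(r,V_s)=0$. The constants $\mp b$ are sub- and supersolutions and $g_V<0$, so there is exactly one such profile for each $s$. Let ${\cal L}=\partial_r^2+s\partial_r+g_V$ and $w_s=-V_s'$. Then
\[
{\cal L}w_s=-\Delta\,\delta_0(r),\qquad {\cal L}\,\partial_sV_s=w_s ,
\]
where $\delta_0$ is the Dirac function. Thus $w_s$ is positive and decays exponentially, and $\partial_sV_s<0$. The function
\[
F(s)=C(V_s(0))
\]
is bounded and increasing. It is analytic by the implicit function theorem. For constant $J$, steady fronts correspond to the solutions of $c=F(c+J)$, which we call \emph{roots}. There are finitely many roots, and at least one.

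For any solution of~(\ref{free}) and any constant $s$, the difference $W=V-V_s$ satisfies
\[
W_t=W_{rr}+(c+J)W_r-aW-(c+J-s)\,w_s ,
\]
where $a\ge a_1$ is a mean value of $-g_V$. The Green's function of this equation is positive, with total mass at most $e^{-a_1(t-t')}$. Also, $c-F(s)$ is a negative multiple of $W(0,t)$. Therefore
\begin{equation}
c(t)-F(s)=\int_{t_0}^t\!\!\int{\cal K}(t;r,t')\,[c(t')+J(r,t')-s]\,dr\,dt'+O(e^{-a_1(t-t_0)}),
\label{master}
\end{equation}
with ${\cal K}>0$ and $\int{\cal K}\,dr\le Me^{-a_1(t-t')}$. The kernel depends on the solution, but we will mostly need only these two properties. The remainder comes from $W(\cdot,t_0)$.

For an eternal solution with constant $J$, let $t_0\to-\infty$ and choose $s=c(t)+J$. This gives the order parameter equation with memory,
\begin{equation}
\int_0^\infty K_1(t,\sigma)\,[c(t)-c(t-\sigma)]\,d\sigma=F(c+J)-c,\qquad K_1>0 .
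\label{memory}
\end{equation}

There is a companion identity for the acceleration. Since the jump of $g$ sits at a fixed $r$, difference quotients in $t$ obey a linear parabolic equation with bounded coefficients. Parabolic estimates then show that $Z=V_t$ is bounded and continuous. With $w=-V_r$, and with $s=c(t)+J$ in ${\cal L}$,
\begin{equation}
Z_t={\cal L}Z-\dot c\,w,\qquad w_t={\cal L}w+\Delta\,\delta_0(r),\qquad \dot c=C'(v_f)Z(0,t).
\label{Zw}
\end{equation}
The second equation shows that $w>0$ on eternal solutions.

Now fix $t_1$ and let $Y=Z+[c-c(t_1)]w$. The terms in $\dot c$ cancel, leaving $Y_t={\cal L}Y+[c-c(t_1)]\Delta\,\delta_0$. We solve with the Green's function and use $Y(0,t_1)=Z(0,t_1)$ and $C'<0$. The result is
\begin{equation}
\dot c(t)=\int_0^\infty K_2(t,\sigma)\,[c(t)-c(t-\sigma)]\,d\sigma,\qquad K_2>0 .
\label{accel}
\end{equation}
The velocity is thus repelled from an average of its own past values.

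Two consequences follow. Suppose first that $c$ attains its supremum or infimum. Then $\dot c=0$ at that moment, and~(\ref{accel}) forces $c$ to be constant at all earlier times. Hence $V=V_{c+J}$ at those times, and by uniqueness at all times.

(A) \emph{For constant $J$, an eternal solution whose velocity attains its supremum or infimum is steady.}

Next let $F(s)>c_*$ and $J(x,t)\ge s-c_*$. Suppose that fronts with $\epsilon_n\to0$ reach $c=c_*$ after keeping $c\ge c_*$ for times $T_n\to\infty$. Their limit has $c\ge c_*$ for $t\le0$ and $c(0)=c_*$. Equation~(\ref{master}) then gives $c_*\ge F(s)$, a contradiction.

(B) \emph{If $F(s)>c_*$ and $J\ge s-c_*$, there are $T$ and $\epsilon_0$ with the following property. A front with $\epsilon<\epsilon_0$ that keeps $c\ge c_*$ for a time $T$ has $c>c_*$ ever after. The same holds with all inequalities on $F$, $J$ and $c$ reversed.}

From here to the end of Section~\ref{conv}, $J$ is constant.

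\subsection{Perturbations of a steady front}

About a steady front, a small change $h(t)$ of the velocity produces a change $Z$ of the profile with $Z_t={\cal L}Z-hw$ and $h=C'Z(0,t)$. Eliminating $Z$ gives the renewal equation
\begin{equation}
h(t)=\int_0^\infty k(\sigma)h(t-\sigma)\,d\sigma,\qquad k(\sigma)=|C'|\,(e^{\sigma{\cal L}}w)(0).
\label{renew}
\end{equation}
We have $0<k\le Me^{-a_1\sigma}$ and $\int k\,d\sigma=F'$. Because ${\cal L}w=-\Delta\,\delta_0$, the kernel is strictly decreasing.

Let $\hat k(\lambda)$ be its Laplace transform. The sine transform of a positive, strictly decreasing function does not vanish. Hence $\hat k(\lambda)=1$ has no nonreal solution with ${\rm Re}\,\lambda\ge0$. On the real axis $\hat k$ decreases, so there is at most one solution $\lambda\ge0$, and it is simple. Choose $0<\gamma<a_1/4$ so that no solution has $-2\gamma\le{\rm Re}\,\lambda<0$.

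Since $\hat k=O(1/|\lambda|)$, a shift of the inversion contour shows that the resolvent kernel of~(\ref{renew}) is a multiple of $e^{\lambda t}$ plus $O(e^{-2\gamma t})$~\cite{GLS}. Suppose $h$ solves~(\ref{renew}) on a half line $t\le S$, with $|h|\le Me^{-\gamma t}$. Treating its values before $-T$ as a source gives $h=A_Te^{\lambda t}+O(e^{-\gamma T-2\gamma t})$. Letting $T\to\infty$,
\begin{equation}
h=Ae^{\lambda t},
\label{mode}
\end{equation}
where $A=0$ if there is no solution $\lambda\ge0$.

We will use~(\ref{mode}) three times through the following argument, which is in the spirit of exponential separation for positive operators~\cite{PT}. Let $h_n(t)$ and $N_n(t)\ge|h_n(t)|$ be continuous functions. Call $t$ a \emph{record time} if $\varphi_n(t)=e^{\gamma t}N_n(t)$ is positive and no smaller than any of its earlier values.

Given record times $t_n$ and a length $S$, shift $t_n$ to $0$ and rescale $h_n$ and $N_n$ so that the maximum of $\varphi_n$ on $[0,S]$ is $1$. Then $N_n\le e^{-\gamma t}$ for $t\le S$. Suppose that a subsequence of $h_n$ converges locally uniformly on $(-\infty,S]$ to a solution $h$ of~(\ref{renew}), and that
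\begin{equation}
N_n(t)\le M\sup_{t'\le t}|h(t')|+o(1)\qquad\mbox{uniformly on }[0,S],
\label{control}
\end{equation}
with $M$ independent of $S$. Then~(\ref{mode}) holds, the supremum equals $|h(t)|$, and the normalization forces $A\ne0$. Fix $S$ with $e^{\gamma S}>M$. For large $n$ we obtain
\begin{equation}
0<N_n\le2M|h_n|\quad\mbox{on }[0,S],\qquad \varphi_n(S)>\varphi_n(0).
\label{window}
\end{equation}
The last inequality places another record time in $(0,S]$. Record times form a closed set, so the windows of length $S$ that follow them overlap and leave no gap.

(C) \emph{Suppose these hypotheses hold for every choice of record times in some range. Then, for large $n$, $h_n$ keeps one sign and $N_n\le2M|h_n|$ throughout the part of that range which follows a record time.}

\subsection{Reduction to a scalar equation}

We now find all eternal solutions. First, $c(t)$ has limits as $t\to\pm\infty$. Let $\overline c$ and $\underline c$ be its upper and lower limits at either end. Suitable time translates converge to an eternal solution with $c\le\overline c=c(0)$, which is steady by (A). So $\overline c$ is a root, and $c$ stays near it over arbitrarily long intervals. The same holds for $\underline c$. If the two differ, choose $c_*$ between them that is not a root. By (B) with $s=c_*+J$, one of the two kinds of interval cannot be followed by the other. This is a contradiction.

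Second, a nonsteady solution is monotone. By (A), its velocity lies strictly between its two limits, say $c(-\infty)<c(t)<c(\infty)$. When $c$ first reaches a given level it exceeds all its past values, so $\dot c>0$ by~(\ref{accel}). It then continues to exceed its past values, and $\dot c$ stays positive. Taking levels close to $c(-\infty)$ gives $\dot c>0$ for all $t$. Equation~(\ref{memory}) now shows that $F(c+J)>c$ along the solution. The two limits are therefore adjacent roots. Decreasing solutions are treated in the same way.

Third, any two adjacent roots $c_1<c_2$ are connected, as one expects from the theory of monotone flows~\cite{DH}. Say $F(c+J)>c$ between them, and start from $V_s$ with $s=c_1+J+1/n$. Then~(\ref{master}) has no remainder, and it shows that $c>c_1+1/n$ at all times. By the first step, which applies to forward solutions too, $c$ tends to a root no smaller than $c_2$. It crosses $(c_1+c_2)/2$ at times $t_n$, and $t_n\to\infty$ by continuous dependence. The limit about these times is the required connection.

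Finally, the connection is unique. Shift two connections in time so that $h=\tilde c-c$ vanishes at $t=0$. The difference of the profiles obeys $W_t=W_{rr}+(c+J)W_r-aW-h\tilde w$, with $\tilde w>0$. Hence
\begin{equation}
h(t)=\int_0^\infty k(t,\sigma)h(t-\sigma)\,d\sigma,\qquad 0<k(t,\sigma)\le Me^{-a_1\sigma},
\label{nonaut}
\end{equation}
and $k(t,\sigma)\to k(\sigma)$ as $t\to-\infty$. The hypotheses of (C) hold with $N=|h|$ in the range $t\le-n$, compactness coming from parabolic estimates for $W$. Since $h$ is bounded, either it vanishes on a half line or it has arbitrarily early record times. In the second case (C) gives $h$ one strict sign at early times. By~(\ref{nonaut}) it keeps that sign forever, contrary to $h(0)=0$. So $h$ vanishes on a half line, and the two connections coincide.

Along each connection $\dot c$ is a function of $c$, which we call $G(c)$. It tends to zero at the roots, by~(\ref{accel}). Together with the compactness property, this proves our first result.

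\textbf{Result 1.} \emph{For all parameters obeying~(\ref{a1}), the eternal solutions of~(\ref{free}) correspond one to one to the solutions of}
\begin{equation}
\dot x_f=c,\qquad \dot c=G(c),
\label{order}
\end{equation}
\emph{with $c$ between the smallest and largest roots. The function $G$ is continuous and has the same zeros and sign as $F(c+J)-c$. Given $\zeta$ and $S$, there are $T$ and $\epsilon_0$ such that, for $\epsilon<\epsilon_0$, the velocity of every front stays within $\zeta$ of a solution of~(\ref{order}) on each interval $[t,t+S]$ with $t>T$.}

Since $c=C(v_f)$, Eq.~(\ref{order}) is equally an equation for the order parameter $v_f$ of Ref.~\cite{HMRZ}.

To compare with that work, let the parameters approach a point with a root at which $F'=1$, and let both ends of a connection approach this root. By~(\ref{Zw}), $h=\dot c$ obeys an equation of the form~(\ref{nonaut}). The kernel now tends to $k(\sigma)$ uniformly in $t$, as does $K_1$, and $\lambda=0$. Every time lies in a window of the kind used in~(\ref{window}). Hence $h(t-\sigma)/h(t)\to1$, and this ratio is bounded by $Me^{\gamma\sigma}$. Inserting this in~(\ref{memory}) gives, uniformly along the connection,
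\begin{equation}
G(c)=\frac{F(c+J)-c}{m+o(1)},\qquad m=\int_0^\infty\sigma k(\sigma)\,d\sigma .
\label{near}
\end{equation}

Our analysis of~(\ref{free}) also applies to the linearized branches $u_\pm=\pm1-v/2$, $u_0=v$. Let $q^2=a_1+1/2$ and $\eta_c=3/(2\sqrt2q^3)$. For these branches
\begin{equation}
F(s)=\frac{2q\eta_c}{\eta}\left(\frac{s}{\sqrt{s^2+4q^2}}+a_0\right).
\label{Flin}
\end{equation}
At the NIB point, $k=2q^2\,{\rm erfc}(q\sqrt\sigma)$, $m=3/(4q^2)$ and $c=-2q^3v_f$. To leading order~(\ref{near}) becomes
\[
\dot v_f=\frac{\sqrt2}{q\eta_c^2}(\eta_c-\eta)v_f-\frac{3}{4\eta_c^2}v_f^3-\frac{2}{3q}J-\frac43a_0 ,
\]
which is the equation of Ref.~\cite{HMRZ}.

\section{Convergence of fronts of finite width}
\label{conv}

Result 1 leaves room for small persistent oscillations when $\epsilon>0$. To exclude them, take any sequence of fronts with $\epsilon_n\to0$ and convergent parameters. We show that, along a subsequence, all but finitely many of them converge as $t\to\infty$.

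Let $\overline c_n$ and $\underline c_n$ be the upper and lower limits of the $n$th velocity, and assume that they tend to $\overline c$ and $\underline c$. Choose late times near which $c_n\le\overline c_n+1/n$, and at which $c_n\ge\overline c_n-1/n$. The limit about these times is steady, by (A). So $c_n$ stays near $\overline c$ over an interval whose length grows with $n$, and likewise near $\underline c$. As before, (B) forces $\overline c=\underline c$. Thus there are times $t_n^*\to\infty$ after which $c_n$ stays within $o(1)$ of a single root. All limits of later time translates equal the corresponding steady front.

Now let $P=U_t$, $Z=V_t$ and $h=\dot c$, omitting the index $n$. With $z=r/\ell$ and $\tau=t/\epsilon$,
\begin{align}
P_\tau&=P_{zz}+\eta cP_z+f'(U)P-Z+\eta hU_z,\qquad\int P\psi\,dz=0,\label{P}\\
Z_t&=Z_{rr}+(c+J)Z_r+P-a_1Z+hV_r .\label{Z}
\end{align}
We apply (C) to $h$ and $N=\|P\|_\infty+\|Z\|_\infty+|h|$. Records are counted from $t_n^*$, and the range is $t\ge t_n^*+n$. After the normalization in (C), $N\le e^{-\gamma t}$. By~(\ref{Z}), $Z$ is then uniformly H\"older on bounded time intervals, so it is asymptotically constant on the scales $z$ and $\tau$.

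Magnify~(\ref{P}) about any sequence of points $(r_n,t_n)$ with $t_n$ bounded. By parabolic estimates, a subsequence of $P$ converges to a function that is bounded for all $\tau\le0$, and $Z$ tends to a constant $\bar Z$. There are two cases.

If $|r_n|/\ell\to\infty$, then~(\ref{inner}) gives the limit equation $P_\tau=P_{zz}+\eta cP_z+f'(u_\pm)P-\bar Z$. Since $f'(u_\pm)<0$, its only bounded solution is $P=\bar Z/f'(u_\pm)=u_\pm'\bar Z$.

If $r_n/\ell$ stays bounded, $h$ converges too, as is seen by testing~(\ref{P}) with $\psi$. The limit equation is
\[
P_\tau=L_0P-\bar Z+\eta h\Phi',\qquad\int P\psi\,dz=0 .
\]
Differentiating the equation for $\Phi$ with respect to $v$ shows that $(P,h)=(\Phi_v,C')\bar Z$ is a solution. The difference from it solves the same problem with $\bar Z=0$. Projecting out $\Phi'$ removes the term in $h$, and (F2) shows that the projection, being bounded for all $\tau\le0$, vanishes. The difference is therefore a multiple of $\Phi'$. The constraint makes that multiple zero, and then $h=C'\bar Z$.

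Since the points were arbitrary, we have, uniformly on bounded time intervals,
\begin{equation}
h-C'(v_f)Z(0,t)\to0,\qquad \|P\|_\infty\le M\|Z\|_\infty+o(1),\qquad
\sup_{|r|\ge\sqrt\ell}|P-u_\pm'(V)Z|\to0 .
\label{slave}
\end{equation}
Equation~(\ref{Z}) thus takes the form $Z_t={\cal L}Z+hV_r+e$. The error $e$ is bounded, and tends to zero outside the strip $|r|<\sqrt\ell$. Its contribution to the Green's function representation of $Z$ therefore tends to zero uniformly. Times before $-T$ contribute $O(e^{-(a_1-\gamma)T})$.

It follows that a subsequence of $h$ converges to a solution of~(\ref{renew}). The same representation bounds $\|Z(t)\|_\infty$ by $M$ times the past supremum of the limit, up to $o(1)$. With~(\ref{slave}) this gives~(\ref{control}), so (C) applies.

For large $n$ there are now two possibilities. If there is no record time in the range, $e^{\gamma t}N$ is bounded. If there is one, $\dot c$ eventually keeps one sign and $N\le2M|\dot c|$, while $c$ is bounded. In both cases $\int^\infty N\,dt<\infty$. Hence $U$, $V$ and $c$ converge uniformly as $t\to\infty$, and the limit is stationary in the moving frame.

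The limit connects the two stable uniform states. Indeed, any limit of its translates as $r\to\pm\infty$ lies, by~(\ref{inner}), in a range where $f'$ is negative and bounded away from zero. Subtract the uniform state in that range, and test the two equations with the respective differences times ${\rm sech}(\nu r)$. The coupling terms cancel, and for small $\nu$ the remaining terms force both differences to vanish.

No sequence of nonconvergent fronts with $\epsilon_n\to0$ can therefore exist.

\textbf{Result 2.} \emph{Fix $L$ and a compact set of constant parameters $(\eta,a_0,a_1,J)$ with $\eta>0$ that obey~(\ref{a1}). There is $\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, every front of~(\ref{pde}) converges to a steadily propagating front as $t\to\infty$, uniformly in $x-x_f(t)$. The velocity converges, and its limit is within $o(1)$ of a root as $\epsilon\to0$.}

No nondegeneracy is assumed. The parameter set may contain the NIB bifurcation and the folds that emerge from it.

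\section{Front reversal: thresholds, oscillations and rebound}
\label{rev}

In terms of $s=c+J$, steady fronts satisfy $H(s)=J$, where $H(s)=s-F(s)$. In this section we assume the usual shape for the Bloch regime: $H$ increases up to $s_1$, decreases up to $s_2$ and increases thereafter, and $F(s_1)<0<F(s_2)$. Let $J_1=H(s_1)$ and $J_2=H(s_2)$. A left moving front $s_L(J)<s_1$ exists for $J<J_1$, and a right moving front $s_R(J)>s_2$ exists for $J>J_2$.

For~(\ref{Flin}) the assumption holds for every $\eta<\eta_c$ and small $a_0$, with
\[
J_{1,2}=-2qa_0\,\eta_c/\eta\pm2q\left[(\eta_c/\eta)^{2/3}-1\right]^{3/2}.
\]
It persists for the exact branches when $a_1$ is large, since these are then a regular perturbation of the linearized ones.

\subsection{Advective fields}

Let $0<\zeta<F(s_2)$, and let $J(x,t)\ge J_2+\zeta$ be any bounded field. Apply (B) with $s=s_2$ and $c_*=F(s_2)-\zeta$. For small $\epsilon$, a front that has moved faster than $c_*$ for long enough never reverses, however rapidly $J$ varies. Conversely, in a uniform field $J<J_2$ the only root is the left moving one, and by Result 2 every front ends up moving left. Thus \emph{$J_2$ is the sharp threshold for reversing a right moving front}. In the same way, $J_1$ is the threshold for a left moving front.

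Now take $J=-\alpha x$, cut off smoothly far outside the interval $[J_2,J_1]$, and let $\alpha$ and $\epsilon$ tend to zero in any manner. Write $J$ for the field at the front, and $s=c+J$. Limits of time translates are eternal solutions with constant $J$. Start the front with the local profile $V_{s_R}$, so that $s>s_2$ for a long initial period.

While $J\ge J_2+\zeta$, the argument for (B) shows that $s$ cannot reach $s_2$. By Result 1 the only eternal solution with $s\ge s_2$ is the steady front $s_R$. Hence $c=F(s_R(J))+o(1)$ during this stage.

To pass the fold, choose $s_3\in(s_1,s_2)$ with $F(s_3)>0$, and take $\zeta<H(s_3)-J_2$. As long as $s\ge s_3$ and $J\le J_2+\zeta$, we have $c\ge F(s_3)$, so $J$ keeps decreasing. It cannot reach $J_2-\zeta$ in this way, because $s_L$ is the only eternal solution there. So $s$ falls to $s_3$ within a time $O(\zeta/\alpha)$.

At that moment $F(c+J)-c=J-H(s_3)<0$. By Result 1 the front follows a decreasing connection, which ends at $s_L$ and takes a time independent of $\alpha$. The argument then repeats with the directions exchanged. Letting $\zeta\to0$, we find that \emph{the front oscillates forever, with turning points $x_f=-[J_{1,2}+o(1)]/\alpha$, and each cycle lasts}
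\begin{equation}
T=\frac{1+o(1)}{\alpha}\int_{J_2}^{J_1}\left[\frac1{F(s_R(J))}+\frac1{|F(s_L(J))|}\right]dJ .
\label{period}
\end{equation}
This complements the frequency $\omega\propto\sqrt\alpha$ found at onset in Ref.~\cite{HMRZ}.

\subsection{Circular fronts}

For spots we work with the free boundary problem only. Let the up state fill a disk of radius $\rho_f=1/\kappa$ in the plane. As in Ref.~\cite{HMRZ}, we keep the curvature correction to the speed, with $\delta>1$ fixed:
\[
v_t=\nabla^2v+g(\rho-\rho_f,v),\qquad\dot\rho_f=C(v_f)-\kappa/\delta .
\]
In the variable $r=\rho-\rho_f$ the field $J$ is replaced by $1/\rho$. Equation~(\ref{master}) holds with $C(v_f)$ on the left, $\dot\rho_f$ in the integrand, and the Green's function of the plane.

Suppose $\kappa$ stays small. The source $(1/\rho-\kappa)w_s$ is $O(\kappa^2)$ for $\rho\ge\rho_f/2$. For $\rho<\rho_f/2$ it is an exponentially small multiple of $1/\rho$, whose average against the heat kernel is $O((t-t')^{-1/2})$. Also $\dot\kappa/\kappa=O(\kappa)$, so past values of $\kappa^2$ can be absorbed by the exponential decay of the kernel. Define $s=\dot\rho_f+\kappa$ and $j=(1-\delta^{-1})\kappa$. For any constant $\bar s$ in a bounded range we obtain
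\begin{equation}
s(t)-F(\bar s)-j(t)=\int_{t_0}^tK(t,t')\,[s(t')-\bar s]\,dt'+O(\kappa^2)+O(e^{-a_1(t-t_0)}),
\label{circ}
\end{equation}
with $K>0$. Choosing $\bar s=s(t)$ gives the analog of~(\ref{memory}), with right hand side $j-H(s)$. Up to $O(\kappa^2)$, curvature acts as a uniform field $j$ at any distance from the NIB bifurcation.

Large spots rebound when $J_1$ is small and positive. Let the parameters approach a point where $J_1=0$ and $H''(s_1)<0$, so that $s_1<0$. Start with $j\le J_1/2$ and the planar profile $V_{s_L(0)}$. Take $\bar s=s_1$ in~(\ref{circ}). The last term is then nonpositive, because $V_{s_L}\ge V_{s_1}$. At the first moment with $s=s_1$ we get $J_1-j\le O(\kappa^2)$. The spot therefore shrinks at least until $j=J_1[1-o(1)]$.

Fix $s_3$ with $s_1<s_3<\min(s_2,0)$. The spot keeps shrinking while $s<s_3$. Suppose that $j$ reaches $(1+\zeta)J_1$ before $s$ reaches $s_3$. Over times $o(1/J_1)$ the relative change of $j$ is negligible. If $s\ge\bar s$ from some moment on, with $\bar s\le s_3$, then~(\ref{circ}) shows that after a further time $2|\ln J_1|/a_1$
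\[
s\ge\bar s+j-H(\bar s)-O(J_1^2)\ge\bar s+\tfrac12\zeta J_1+\beta(\bar s-s_1)^2
\]
for some $\beta>0$. Iterating from the trivial lower bound on $s$, we reach $s_3$ in $O(J_1^{-1/2})$ steps. The total time is $o(1/J_1)$, as required.

In either case $s$ reaches $s_3$ with $j\le[1+\zeta+o(1)]J_1$. The limit about that moment is a planar eternal solution with $J=0$. By Result 1 it is the connection from $s_1$ to $s_R(0)$, so $s>s_2$ over a long interval. Equation~(\ref{circ}) with $\bar s=s_2$ then keeps $s>s_2$ forever, with $\dot\rho_f$ bounded below by a positive constant. Since $\zeta$ is arbitrary, \emph{the spot rebounds at the radius}
\begin{equation}
\rho_{\min}=\frac{1-\delta^{-1}}{J_1}\,[1+o(1)]
\label{rebound}
\end{equation}
\emph{and then expands without bound.}

\section{Conclusion}

The description of a front by its position and one order parameter is not confined to the vicinity of the NIB bifurcation. In the thin front limit, Eqs.~(\ref{order}) contain all the eternal motions of a planar front in a uniform medium, and the cubic normal form is their local limit. At small finite width every such front settles to steady propagation. Sustained oscillation of a single thin front in this model therefore requires a perturbation, such as a nonuniform field or curvature.

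The analysis of the free boundary problem uses few properties of the kinetics. The inhibitor relaxes on each branch, its source drops across the front, and it slows the front down. Analyticity serves to make the roots finite in number. The same analysis applies to other models with one inhibitor and these properties.

The folds $J_{1,2}$ are familiar from the quasistatic relations of Refs.~\cite{EHM,HaMe94c}, where the velocity is assumed to follow the perturbation. Equations~(\ref{master}) and~(\ref{circ}) replace that assumption by a proof. They also show that the advective threshold holds for fields that vary rapidly.

Some questions remain. We have no closed form for $G$ far from the bifurcation, and no explicit value of $\epsilon_0$. The cycles in~(\ref{period}) have not been shown to be exactly periodic. The results for spots concern the free boundary problem with circular symmetry, and do not address transverse instabilities.

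\end{document}
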